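# Bounded gaps between many primes: $H_m\ll \exp(3.795\,m)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_m=\liminf_{n\to\infty}(p_{n+m}-p_n)$. We prove unconditionally that $H_m\ll\exp(3.795m)$, and that the primes have exponent of distribution $\frac12+\frac3{115}$ to squarefree moduli without large prime factors. These improve Stadlmann's exponents $3.8075$ and $\frac12+\frac1{40}$. The proofs rest on a new Type I estimate and a new Type III estimate.

## 1. Introduction

Goldston, Pintz and Yıldırım [GPY] proved that $\liminf (p_{n+1}-p_n)/\log p_n=0$. They also showed that any level of distribution beyond $1/2$ implies $H_1<\infty$. Zhang [Z] proved $H_1<\infty$ unconditionally, by passing $1/2$ for moduli without large prime factors. Maynard [M], and independently Tao, proved that every $H_m$ is finite. The bounds for general $m$ have developed as follows.

| Source | $H_m\ll e^{(c+\varepsilon)m}$ with $c=$ | Exponent of distribution of the primes |
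|---|---|---|
| Maynard [M] | $4$ | $1/2$ |
| Polymath [P1, P2] | $3.8216\ldots$ | $1/2+7/300=0.5233\ldots$ |
| Baker–Irving [BI] | $3.815$ | unchanged |
| Stadlmann [S1] | $3.8075$ | $1/2+1/40=0.525$ |
| This paper | $3.795$ | $1/2+3/115=0.5260\ldots$ |

Stadlmann's values are the best previous ones known to me. For $(a,q)=1$ put
$$\Delta(f;a,q)=\sum_{n\equiv a\ (q)}f(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}f(n).$$
Call $q$ *friable* if it is squarefree and has no prime factor exceeding $x^\delta$. Given $\theta$, call $f$ *good* if there is $\delta>0$ such that, for every $A$ and uniformly in $a\in\mathbb Z$,
$$\sum_{\substack{q\le x^\theta,\ q\text{ friable}\\ (q,a)=1}}|\Delta(f;a,q)|\ll_A x(\log x)^{-A}.\tag{1.1}$$

**Theorem 1.** We have $H_m\ll\exp(3.795\,m)$.

**Theorem 2.** For every $\theta<\frac12+\frac3{115}$, the indicator function of the primes in $[x,2x]$ is good.

Work in 2026 has concentrated on small $m$. It includes $H_1\le240$ [S2], $H_1\le186$ [O], an announced bound $H_1\le182$ [A], and bounds for $H_2,\dots,H_5$ (see [L] and its references). I do not improve these numerical bounds. The abstract of [A] also announces Type II and Type III estimates and a five-prime minorant. I have not been able to compare those estimates with the ones below, and I do not use them.

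**What is new.** The Type I argument follows Zhang and Polymath through two applications of Cauchy–Schwarz. It then uses Stadlmann's idea of differencing in two variables modulo a factor $d$ of the modulus, and summing over $d$. We parametrize this step so that the completed sums form a trilinear sum of hyper-Kloosterman sums, in which we find further cancellation (Lemma 2).

The Type III argument follows [P1, §7] until a correlation sum appears that is bounded pointwise there. We instead prove cancellation in bilinear forms with this sum as kernel (Lemmas 3 and 4).

Both gains use the $q$-van der Corput method of Heath-Brown and Graham–Ringrose. The idea of discarding products of five primes comes from [BI].

## 2. Notation, quoted results and the two estimates

Throughout,
$$\theta=\tfrac12(1+\eta),\qquad 0<\eta<\tfrac5{92}=0.0543\ldots$$
Thus $\eta=4\varpi$ in the notation of [P1]. The constant $\kappa>0$ is sufficiently small in terms of the fixed exponents, and $\delta=\kappa^2$. We write $X\lesssim Y$ for $X\ll x^{C\delta}Y$ with $C$ absolute. This absorbs divisor functions and logarithms, and a saving of $x^{-\kappa/4}$ outweighs it.

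Friable numbers are factored by adjoining one prime at a time. If $q$ is friable, $k_0\mid q$ and $k_0\le T$, this gives $k\le T$ with $k_0\mid k\mid q$ and either $k=q$ or $k>Tx^{-\delta}$.

We put $e_q(a/b)=e(a\bar b/q)$ if $(b,q)=1$, and $e_q(a/b)=0$ otherwise. For $(t,q)=1$ let
$$\mathrm{Kl}_r(t;q)=q^{-(r-1)/2}\sum_{x_1\cdots x_r\equiv t\ (q)}e_q(x_1+\dots+x_r).$$
We set $\mathrm{Kl}_r=0$ when the argument is undefined or is not a unit. Fix a Schwartz function $w\ge \mathbf 1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$.

We use the terminology of [P1, Definition 2.5].

- A *sequence at scale $N$* is real, supported on $n\asymp N$, and bounded by $(\tau(n)\log x)^{O(1)}$.
- It is *smooth* if it equals $\psi(n/N)$, with each derivative of $\psi$ bounded by a power of $\log x$.
- A sequence $\beta$ at scale $N$ is *SW* if $\Delta(\beta\mathbf 1_{(\cdot,r)=1};a,q)\ll_A\tau(qr)^{O(1)}N(\log x)^{-A}$ for all $q,r,A$ and $(a,q)=1$.

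In (Q1)–(Q3), $\alpha$ and $\beta$ are sequences at scales $M$ and $N$ with $MN\asymp x$.

**(Q1)** (Bombieri–Vinogradov; [P1, Theorem 2.9].) If $M,N\ge x^{1/10}$ and $\beta$ is SW, then $\sum_{q\le x^{1/2-\delta}}\max_a|\Delta(\alpha*\beta;a,q)|\ll_A x(\log x)^{-A}$.

**(Q2)** ([P1, Theorem 2.8(iii), (iv)] with $\sigma=0.06$.) If $\beta$ is SW and $x^{0.44}\le N\ll x^{1/2}$, then $\alpha*\beta$ is good. The required inequalities are $\frac{160}3\varpi+\frac{34}9\sigma<1$, $64\varpi+2\sigma<1$ and $68\varpi<1$. They hold because $\varpi<0.0136$.

**(Q3)** ([BI, Lemma 3] with $\sigma=0.151$.) If $\beta$ is smooth and $x^{0.349}\le N\ll x^{1/2}$, then $\alpha*\beta$ is good. The required inequality $4\sigma+28\varpi<1$ holds.

**(Q4)** ([BI, Lemma 1].) Let $\rho$ be good and supported on $[x,2x]$, with $\rho\le\mathbf 1_{\mathbb P}$. Suppose that $\rho(n)\neq0$ only when all prime factors of $n$ exceed a fixed power of $x$, and that $\sum_n\rho(n)=(1-c_1+o(1))x/\log x$ with $c_1<1$. Then $H_m\ll e^{cm}$ for every $c>2/(\theta(1-c_1))$.

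**(Q5)** (Deligne; [FKM1, Corollaries 3.3 and 3.4].) Let $r\in\{2,3\}$. Then $|\mathrm{Kl}_r(t;p)|\le r$. Let $k\le4$, and let $\gamma_1,\dots,\gamma_k$ be invertible fractional linear maps over $\mathbb F_p$ with $\gamma_1\ne\pm\gamma_i$ for all $i\ge2$. Then
$$\sum_{b\in\mathbb F_p}\prod_{i\le k}\mathrm{Kl}_r(\gamma_i(b);p)\ll\sqrt p,$$
and the same holds if any of the factors are conjugated.

We also use Shiu's bound [Sh] for divisor functions in progressions. The proof of Lemma 3 uses standard facts about the $\ell$-adic Fourier transform, which are stated there.

The two new estimates are as follows.

**Proposition A (Type I).** Let $\gamma_0\ge0.395$ and $23\eta<8\gamma_0-2$. Let $\alpha,\beta$ be sequences at scales $M,N$, where $MN\asymp x$ and $x^{\gamma_0}\ll N\le x^{0.44}$. If $\beta$ is SW, then $\alpha*\beta$ is good.

**Proposition B (Type III).** Let $\mu_0\le0.11$ and $23\eta+16\mu_0<3$. Let $\alpha$ be a sequence at scale $M\ll x^{\mu_0}$. Let $\psi_1,\psi_2,\psi_3$ be smooth at scales $N_i\ge x^{1/10}$, with $MN_1N_2N_3\asymp x$. Then $\alpha*\psi_1*\psi_2*\psi_3$ is good.

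In both, $\delta$ depends only on $\eta$ and on $\gamma_0$ or $\mu_0$. For comparison, the limiting Type I condition in [S1] is $24\eta<8\gamma_0-2$. The Type III condition of [P1] corresponds to $7\eta+6\mu_0<1$.

## 3. Deduction of the theorems

Let $\pi_\lambda$ be the indicator function of the primes exceeding $x^\lambda$, and let $f^{*5}$ denote a fivefold Dirichlet convolution.

**Lemma 1.** Suppose that
$$0.395\le\gamma_0\le0.406,\qquad 23\eta<8\gamma_0-2,\qquad 23\eta+8(3\gamma_0-1)<3,$$
and that $0.187\le\lambda<1-2\gamma_0$. Then $(\mathbf 1_{\mathbb P}-\frac15\pi_\lambda^{*5})\mathbf 1_{[x,2x]}$ is good.

*Proof.* **An identity.** We combine the identities of Linnik and Heath-Brown. Put $U=x^\lambda$, so that $U^6>2x$. Write $\equiv$ for equality of Dirichlet series coefficients up to $2x$. Let
$$A=\sum_{n\le U}n^{-s},\qquad B=\sum_{n>U}n^{-s},\qquad E=\sum_{n\le U}\mu(n)n^{-s}.$$
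Split $\log\zeta=\Pi_0+\Pi_1$ into the terms with $n\le U$ and those with $n>U$.

Since $1-AE$ is supported on $n>U$, we have $1/A\equiv E\sum_{i=0}^5(1-AE)^i$. Put $F=B/A$ and $G=\log A-\Pi_0$. From $\log\zeta=\log A+\log(1+F)$ we see that $F$ and $G$ are supported on $n>U$, and that $\Pi_1-F-G$ is supported on $n>U^2$. Hence $\Pi_1^5\equiv(F+G)^5$, and
$$\log\zeta-\tfrac15\Pi_1^5\equiv\log A+\sum_{j=1}^4\frac{(-1)^{j-1}}jF^j-\tfrac15\big((F+G)^5-F^5\big).\tag{3.1}$$
After expansion, no term on the right contains $B$ more than four times.

The coefficients on the left differ from $\mathbf 1_{\mathbb P}-\frac15\pi_\lambda^{*5}$ only through proper prime powers. A reduced class modulo a squarefree $q$ contains $\lesssim x^{1/3}+x^{1/2}/q$ proper prime powers up to $2x$. It contains $\ll xU^{-1/2}/q$ integers up to $2x$ that are divisible by a proper prime power in $(U,2x/U^4]$. The difference is therefore negligible in (1.1).

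**Localization.** For $n\ge2$, the $n$th coefficient of $\log A$ is that of $-A'/A$ divided by $\log n$. So the right side of (3.1) is a combination of $O(1)$ sums over factorizations $n=n_1\cdots n_J$, with $J=O(1)$. At most four variables exceed $U$, and these have weight $1$. The others have weight $1$, $\mu$, $\log$ or $\Lambda/\log$. There may also be factors $1/\log n'$, where $n'\ge2$ is a subproduct.

As in [P1, §3], partition each variable smoothly into ranges of relative length $(\log x)^{-A_0}$. Keep the boxes on which $x\le n\le2x$ throughout, and on each box replace the factors $1/\log n'$ by constants. By Shiu's bound the error in (1.1) is $O(x(\log x)^{C-A_0})$, with $C$ independent of $A_0$.

We are left with $(\log x)^{O(1)}$ convolutions of sequences at scales $\asymp x^{t_i}$, where $t_1\ge t_2\ge\cdots\ge0$ and $\sum t_i=1$. We pad with trivial factors so that $J\ge4$. These convolutions have three properties:

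- $t_i<1-2\gamma_0$ for $i\ge5$;
- every factor with $t_i\ge0.24$ is smooth;
- every subconvolution at scale at least $x^{1/10}$ is SW, by the Siegel–Walfisz theorem (see [P1, §3]).

**Cases.** If some subsum of the $t_i$ lies in $[\gamma_0,1-\gamma_0]$, apply Proposition A or (Q2). Assume that none does.

If $t_1>1-\gamma_0$, then $t_1>\theta+0.06$, and Poisson summation in that variable shows that the discrepancy is negligible. If $0.35\le t_1<\gamma_0$, apply (Q3). So assume $t_1<0.35$.

Suppose that $t_2+t_3<\gamma_0$. Adding $t_5,t_6,\dots$ one at a time, the sum cannot jump across $[\gamma_0,1-\gamma_0]$, so it stays below $\gamma_0$. Thus $t_1+t_4>1-\gamma_0$. Since $t_4<\gamma_0/2$, this gives $t_1>0.39$, a contradiction.

Hence $t_2+t_3>1-\gamma_0$. Then $t_3>0.24$ and $t_1+t_2+t_3>\frac32(1-\gamma_0)$. Proposition B applies with $\mu_0=(3\gamma_0-1)/2\le0.109$. ∎

**Proof of Theorem 2.** We may assume $0<\eta<6/115$. Choose $\gamma_0\in[0.395,0.4)$ with $23\eta<8\gamma_0-2$, and choose $\lambda\in(\frac15,1-2\gamma_0)$. Then $23\eta+8(3\gamma_0-1)<2.8$, so Lemma 1 applies. For large $x$ the function $\pi_\lambda^{*5}$ vanishes on $[x,2x]$. ∎

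**Proof of Theorem 1.** Take
$$\eta=0.0542,\qquad\theta=0.5271,\qquad\gamma_0=0.406,\qquad\lambda=0.187.$$
Lemma 1 applies, because $23\eta=1.2466<1.248$ and $1.2466+1.744<3$. Let $\pi'$ be the indicator function of the primes in $(x^{0.187},x^{0.2085}]$, and put
$$\rho=\big(\mathbf 1_{\mathbb P}-\tfrac15(\pi')^{*5}\big)\mathbf 1_{[x,2x]}.$$
The difference $\pi_\lambda^{*5}-(\pi')^{*5}$ counts quintuples of primes whose largest member exceeds $x^{0.2085}$. After localization as above, the exponents satisfy
$$0.4063<t_1+\tfrac14(1-t_1)\le t_1+t_2\le1-3\lambda+o(1)<0.44.$$
So Proposition A applies to this difference, and $\rho$ is good.

By the prime number theorem, $\rho$ satisfies (Q4) with
$$c_1=\frac15\int\frac{dt_1\cdots dt_4}{t_1\cdots t_5},$$
where the integral is over $t_i\in[0.187,0.2085]$ with $t_1+\dots+t_5=1$. The five numbers $0.2085-t_i$ are nonnegative and have sum $0.0425$. Therefore
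$$c_1\le\frac15\cdot0.187^{-5}\cdot\frac{0.0425^4}{24}<0.00012 .$$
Finally, $2/(0.5271\cdot0.99988)=3.7948\ldots<3.795$. ∎

## 4. A mean value estimate

**Lemma 2.** Let $1\le K'\le K\le D\le x$. Let $m\le DK^{3/4}$ be friable, and let $(A,m)=1$. Let $\mathcal B$ be a family of residues modulo $m$, with repetitions allowed, such that $|\mathcal B|\lesssim K'$ and
$$E(k):=\#\{(b,b')\in\mathcal B^2:b\equiv b'\ (k)\}\lesssim K'(1+K/k)\qquad\text{for all }k\mid m.$$
Then, for $|c_b|\le1$,
$$\sum_{|n|,|d|\le D}\Big|\sum_{b\in\mathcal B}c_b\,e_m\Big(\frac A{d(n+bd)}\Big)\Big|^2\lesssim K'\Big(D^2+\frac{D^2K}m+mK^{7/8}+mD^{1/2}K^{1/8}+(mD)^{1/2}K\Big).$$

*Proof.* Insert the weight $w(n/D)w(d/D)$, expand the square, and apply Poisson summation in $n$ and $d$. Put $\Xi=m/D$. The left side is
$$\ll\frac{D^2}m\sum_{\substack{P=(\xi_1,\xi_2)\in\mathbb Z^2\\|\xi_1|,|\xi_2|\le\Xi}}\Big|\sum_{b,b'}c_b\overline{c_{b'}}\,\mathcal K_m(b,b';P)\Big|.\tag{4.1}$$
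Here $\mathcal K_k=\prod_{p\mid k}\mathcal K_p$ for $k\mid m$, and
$$\mathcal K_p(b,b';P)=\frac1p\sum_{\substack{n,d\in\mathbb F_p\\ d(n+bd)(n+b'd)\ne0}}\chi_p\Big(\frac{A(b'-b)}{(n+bd)(n+b'd)}+\xi_1n+\xi_2d\Big),$$
where $\chi_p(t)=e_p(\overline{m/p}\,t)$.

**Local factors.** Work in $\mathbb F_p$, and write $P(b)=\xi_2-b\xi_1$. For $b\ne b'$, substitute $L=n+bd$ and $L'=n+b'd$. The phase becomes
$$\frac{A(b'-b)}{LL'}+\frac{P(b')L-P(b)L'}{b-b'}.$$
The excluded line $L=L'$ contributes $O(\sqrt p)$, by Weil's bound. The sum over all $L,L'\neq0$ equals $1$ if exactly one of $P(b),P(b')$ vanishes. It equals $1-p$ if both vanish, which happens only for $P=0$. Otherwise it is a hyper-Kloosterman sum. Thus, for a unit $A_p$ independent of $b,b',P$,
$$\mathcal K_p(b,b';P)=\mathrm{Kl}_3\Big(\frac{A_pP(b)P(b')}{b-b'};p\Big)+O(p^{-1/2})\qquad(b\ne b',\ P\ne0).\tag{4.2}$$
For $b=b'$, the sum $p\mathcal K_p$ is the product of the Ramanujan sums at $\xi_1$ and at $P(b)$. So $\mathcal K_p\ll1$ unless both $b=b'$ and $P=0$, and in that case $|\mathcal K_p|\le p$.

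Call nonzero $P,\tilde P\in\mathbb F_p^2$ *related* if $\tilde P=\lambda P$ with $\lambda^4=1$. We claim that if $P,\tilde P$ are nonzero and unrelated, and $b'\ne b''$, then
$$\sum_{b\in\mathbb F_p}\mathcal K_p(b,b';P)\,\overline{\mathcal K_p(b,b'';P)}\,\overline{\mathcal K_p(b,b';\tilde P)}\,\mathcal K_p(b,b'';\tilde P)\ll\sqrt p.\tag{4.3}$$
Insert (4.2). If one of $P(b'),P(b''),\tilde P(b'),\tilde P(b'')$ is zero, the corresponding $\mathrm{Kl}_3$ vanishes identically and the claim follows. Otherwise the four arguments are invertible fractional linear functions $\gamma_1,\dots,\gamma_4$ of $b$. The pole of $\gamma_1$ differs from that of $\gamma_2$ and $\gamma_4$. An identity $\gamma_1=\pm\gamma_3$ would force $\tilde P=\lambda P$ with $\lambda^2=\pm1$. So (Q5) gives (4.3).

**The zero frequency.** The term $P=(0,0)$ contributes to (4.1)
$$\lesssim\frac{D^2}m\sum_{b,b'}(b-b',m)\le\frac{D^2}m\sum_{k\mid m}kE(k)\lesssim K'D^2\Big(1+\frac Km\Big).$$

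**Nonzero frequencies.** Fix $m_0\mid m$. Let $\mathcal P$ be the set of $P\ne(0,0)$ in (4.1) with $(\xi_1,\xi_2,m)=m_0$. We may assume $m_0\le\Xi$. Then
$$|\mathcal P|\ll X:=(\Xi/m_0)^2,\qquad m_0\le K^{3/4},\qquad m/m_0\ge D\ge K.$$
Choosing first $m_3$ and then $m_1$, factor $m=m_1m_2m_3$ with
$$Kx^{-\delta}<m_3\le K,\qquad m_0\mid m_1,\qquad m_1\le K^{3/4},\qquad m_2\lesssim1+mK^{-7/4}.$$

Let $\mathfrak S$ be the part of the sum over $P$ in (4.1) with $P\in\mathcal P$. The factor $\mathcal K_{m_1}$ is $\lesssim m_0$ and depends on $b'$ only modulo $m_1$. Split $b'$ into classes modulo $m_1$, and apply Cauchy–Schwarz over $P$, $b$ and the class. This gives
$$\mathfrak S^2\lesssim m_0^2XK'm_1\sum_{b'\equiv b''\ (m_1)}|J(b',b'')|,\tag{4.4}$$
where
$$J(b',b'')=\sum_{b\in\mathcal B}\sum_{P\in\mathcal P}\mathcal K_{m_2m_3}(b,b';P)\overline{\mathcal K_{m_2m_3}(b,b'';P)}.$$

Next split $P$ into its $m_2^2$ classes modulo $m_2$. On each class the factors $\mathcal K_{m_2}$ are independent of $P$ and are $\lesssim1$. What remains depends on $b$ only modulo $m_3$. Group the $b$ by their residue modulo $m_3$, and apply Cauchy–Schwarz and (4.3):
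$$|J(b',b'')|^2\lesssim m_2^2\,E(m_3)\,m_3^{1/2}(b'-b'',m_3)^{1/2}\sum_{P\equiv\tilde P\ (m_2)}k(P,\tilde P)^{1/2}.$$
Here $k(P,\tilde P)$ is the product of the primes $p\mid m_3$ modulo which $P$ and $\tilde P$ are related.

Given $P$ and $k\mid m_3$, the points $\tilde P$ in this sum with $k(P,\tilde P)=k$ lie in at most $4^{\omega(k)}$ classes modulo $m_0m_2k$. So there are $\lesssim1+X/(m_2k)^2$ of them. Since $E(m_3)\lesssim K'\le K$, we obtain
$$|J(b',b'')|\lesssim K^{3/4}(b'-b'',m_3)^{1/4}\big(X+m_2K^{1/4}X^{1/2}\big).$$
Moreover,
$$m_1\sum_{b'\equiv b''\ (m_1)}(b'-b'',m_3)^{1/4}\le m_1\sum_{k\mid m_3}k^{1/4}E(m_1k)\lesssim K'(m_1m_3^{1/4}+K)\ll K'K.$$
Substituting these bounds in (4.4) gives
$$\mathfrak S\lesssim K'\big(K^{7/8}\Xi^2+Km_2^{1/2}\Xi^{3/2}\big).$$
Multiply by $D^2/m$, use the bound for $m_2$, and sum over $m_0\mid m$. This gives the last three terms of the lemma. ∎

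## 5. Proof of Proposition A

Write $N=x^\gamma$. Fix a smooth function $\psi\ge0$, compactly supported in $(0,\infty)$, such that $\psi(m/M)\ge1$ on the support of $\alpha$ and $\psi(n/N)\ge1$ on the support of $\beta$.

### 5.1. Dispersion

By (Q1) we may discard the moduli up to $x^{1/2-\delta}$. Put $z=\exp\sqrt{\log x}$. By Shiu's bound and Rankin's trick with exponent $1/\log z$, we may also discard the moduli whose part composed of primes $\le z$ exceeds $x^{1/10}$.

Write each remaining modulus as $rq$, where $Nx^{-2\delta}<r\le Nx^{-\delta}$ and $q$ has no prime factor $\le z$. Restrict to dyadic ranges $R\le r<2R$ and $Q\le q<2Q$, and put $L=N/R$. Then
$$x^\delta\ll L\lesssim1,\qquad x^{0.06}\ll Q\lesssim x^{\theta-\gamma}.$$
Let $u_q(t)=\mathbf 1_{t\equiv a\,(q)}-\mathbf 1_{(t,q)=1}/\varphi(q)$. We have
$$\Delta(\alpha*\beta;a,rq)=\sum_{mn\equiv a\ (r)}\alpha(m)\beta(n)u_q(mn)+\frac{\Delta((\alpha*\beta)\mathbf 1_{(\cdot,q)=1};a,r)}{\varphi(q)}.$$
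For each $q$, the last term is summed over $r$ by (Q1). The coprimality condition costs only $\tau(q)^{O(1)}$, so the total is acceptable.

By Cauchy–Schwarz in $r$ and $m$, it now suffices to prove
$$\mathcal D:=\sum_r\sum_m\psi\Big(\frac mM\Big)\Big(\sum_{n:\,mn\equiv a\ (r)}\beta(n)\sum_qc(r,q)u_q(mn)\Big)^2\ll_A\frac{xL}{(\log x)^A}.\tag{5.1}$$
Here $c(r,q)\in\{0,\pm1\}$ is supported on the chosen factorizations. Expand the square, with variables $q_1,q_2,n$ and $n+\ell r$, where $\ell\ll L$.

The terms with $\ell=0$ contribute at most
$$x^{o(1)}\Big(x+\sum_{r,q_1,q_2}\Big(\frac x{r[q_1,q_2]}+1\Big)\Big)\le x^{1+o(1)},$$
which is acceptable since $L\gg x^\delta$.

Let $\ell\neq0$ and $q_0=(q_1,q_2)$. We may assume $(n,rq_1)=(n+\ell r,rq_2)=1$, since otherwise the summand vanishes. Consider the periodic function
$$m\mapsto\mathbf 1_{mn\equiv a\,(r)}\,u_{q_1}(mn)\,u_{q_2}(m(n+\ell r)).$$
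Its mean is zero if $q_0=1$. Otherwise $q_0>z$, and its mean is
$$\ll\frac{1+q_0\mathbf 1_{q_0\mid\ell}}{r\varphi(q_1)\varphi(q_2)}.$$
There are $O(Q^2/z)$ pairs with $q_0>z$. So the means contribute $\ll xL(\log x)^{O(1)}/z$ to $\mathcal D$, which is acceptable.

It remains to bound the deviations from the means. Expand $u_{q_1}u_{q_2}$ into four terms. Three of them carry a factor $1/\varphi(q_i)$. By Möbius inversion, the weighted sum over $m$ of each of these three deviates by $\lesssim1/Q$ from its expected value. Their total is $\lesssim NRQ\ll x^{0.97}$.

The fourth term vanishes unless $q_0\mid\ell$. Fix such $\ell$ and $q_0$; there are $\lesssim1$ choices. Put $q=q_1$ and $s=q_2/q_0$. The fourth term is then the indicator function of
$$m(n+Br)\equiv a\pmod{rqs},\qquad\text{where }B\equiv0\ (q),\quad B\equiv\ell\ (s).$$
Our coprimality assumptions say exactly that $(n+Br,rqs)=1$. By Poisson summation, the deviation is
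$$\sum_{h\ne0}\Phi_h(n;r,q,s)\int\psi\Big(\frac{rqst}M\Big)e(-ht)\,dt,\qquad\Phi_h(n;r,q,s)=e_{rqs}\Big(\frac{ah}{n+Br}\Big).$$
Since $rqs/M\lesssim x^\eta$, the terms with $|h|>H:=x^{\eta+\kappa}$ are negligible. The variable $t$ is restricted to $0<t\lesssim M/(RQ^2)$. So (5.1) follows if we show, uniformly in $t$, that
$$\Sigma_1:=\sum_{r,q,s}c'(r,q,s)\sum_{0<|h|\le H}e(-ht)\sum_n\beta(n)\beta(n+\ell r)\Phi_h(n;r,q,s)\lesssim x^{-\kappa/4}RQ^2N.\tag{5.2}$$
Here $c'\ll1$ is supported on triples with $r\asymp R$, $q\asymp Q$ and $Q/L\ll s\ll Q$, for which $rqs$ is friable and coprime to $a$.

### 5.2. Removing $\beta$

Put $V=x^\kappa H$ and $Y=2HV$. Note that $V<Q$. Factor each $q$ as $uv$ with $Vx^{-\delta}<v\le V$. Cauchy–Schwarz in $r,u,s,n$ gives $|\Sigma_1|^2\lesssim(RQ^2N/V)\,\Sigma_2$, where
$$\Sigma_2=\sum_{r,u,s}\sum_n\psi\Big(\frac nN\Big)\Big|\sum_{v,h}c''(r,u,v,s)\,e(-ht)\,\Phi_h(n;r,uv,s)\Big|^2$$
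and $c''$ is $c'$ restricted to the chosen factorizations. On expanding, we use
$$\Phi_h(n;r,uv,s)\overline{\Phi_{h'}(n;r,uv',s)}=\Phi_y(n;r,u[v,v'],s),\qquad y=\frac{hv'-h'v}{(v,v')}.$$
There are $\lesssim HV$ quadruples $(h,h',v,v')$ with $y=0$. Given $v$ and $v'$, every $y$ satisfies $|y|\le Y$ and has $O((v,v'))$ representations, because $v\ge H$. Also $\sum_{v,v'}(v,v')\lesssim V^2$. Hence
$$\Sigma_2\lesssim RQ^2NH+Q^2V\max T,$$
where
$$T=\sum_r\Big|\sum_{0<|y|\le Y}c_y\sum_n\psi\Big(\frac nN\Big)e_{rg}\Big(\frac{ay}{n+Br}\Big)\Big|.$$
The coefficients $|c_y|\le1$ and the integers $B$ and $g=u[v,v']s$ are independent of $r$. We have $x^{0.11}\le g\lesssim Q^2V$. The sum is over $r\in[R,2R)$ with $rg$ friable and coprime to $a$. Thus (5.2) follows from
$$T\lesssim x^{-\kappa/2}RN.\tag{5.3}$$

### 5.3. Proof of (5.3)

Put $D=x^{-\kappa}R/Y$. Split the sum over $y$ according to $j=(y,rg)$. Since $r/(j,r)\ge R/Y\ge D$, we can choose for each pair $(r,j)$ a divisor $d$ of $r/(j,r)$ with $Dx^{-\delta}<d\le D$. Write
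$$r=dr_1,\qquad m=r_1g/j,\qquad\text{so that}\quad R/D\le r_1\lesssim R/D.$$
The condition on $y$ is now $j\mid y$ and $(y,dm)=1$.

Each $n$ can be written uniquely as
$$n=yn_0+d\nu,\qquad0\le n_0<d,\quad\nu\in\mathbb Z.$$
On the support of $\psi(n/N)$ we have $|\nu|\le W:=C_0x^\delta N/D$ for a constant $C_0\ge1$. Note that $W\ge Y$. The Chinese remainder theorem gives
$$e_{rg}\Big(\frac{ay}{n+Br}\Big)=\mathbf 1_{(\nu+Br_1,\,j)=1}\;e_d\Big(\frac a{jmn_0}\Big)\,e_m\Big(\frac{a\bar j}{d(n_0+bd)}\Big),\qquad b=(\nu+Br_1)\bar y\bmod m.$$
The factor $e_d(\cdot)$ is independent of $(y,\nu)$. It disappears when we take absolute values for each $n_0$.

Remove the condition $(y,d)=1$ by Möbius inversion, with a variable $f\mid(y,d)$. The weight $\psi((yn_0+d\nu)/N)$ is a smooth function of $(y/Y,n_0/D,d/D,\nu/W)\in[-1,1]^4$, whose derivatives of order $i$ are $O(x^{i\delta})$. Fourier inversion therefore separates these four variables at a cost $\lesssim1$. Cauchy–Schwarz over $n_0$ and the multiples $d$ of $f$ now yields
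$$T\lesssim\sum_{r_1}\sum_{j\mid r_1g}\ \sum_{\substack{f\le Y/j\\(f,r_1g)=1}}Df^{-1/2}\,\Omega^{1/2}.\tag{5.4}$$
Here $\Omega$ is the maximum, over $|c_b|\le1$, of the sum in Lemma 2 for the family
$$\mathcal B=\big((\nu+Br_1)\bar y\bmod m:\ y=jfy_1,\ 0<|y_1|\le Y_1,\ (y_1,m)=1,\ |\nu|\le W\big),$$
where $Y_1=Y/(jf)$.

We check the hypothesis on $\mathcal B$ with $K=YW$ and $K'=Y_1W$. Clearly $|\mathcal B|\ll K'$. Let $k\mid m$. For fixed $y_1,y_1'$, the solutions $(\nu,\nu')$ of
$$(\nu+Br_1)y_1'\equiv(\nu'+Br_1)y_1\pmod k$$
form a coset of a lattice. Taking differences shows that $E(k)$ is at most the number of solutions of $\nu y_1'\equiv\nu'y_1\ (k)$ with $|\nu|,|\nu'|\le2W$. Those with $\nu'=0$ number $\ll Y_1^2(1+W/k)$. For the others, choose $(\nu,y_1')$, then the nonzero integer $\nu'y_1$, then its factorization. Since $Y_1\le W$, the total is $\lesssim K'(1+K'/k)$, as required.

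Up to factors $x^{O(\kappa)}$ we have
$$D=x^{\gamma-2\eta},\qquad K=x^{4\eta},\qquad m\le m_*:=\max r_1g\le x^{1-2\gamma+4\eta}.$$
The hypotheses $K\le D$ and $m\le DK^{3/4}$ hold, because $6\eta<\gamma$ and $1+3\eta<3\gamma$. Since $K'=K/(jf)$ and $m=r_1g/j\ge Yg/j$, Lemma 2 and (5.4) give
$$(T/R)^2\lesssim KD^2+\frac{K^2D^2}{Yg}+m_*K^{15/8}+m_*D^{1/2}K^{9/8}+(m_*D)^{1/2}K^2.$$
We show that each term is $\lesssim x^{-\kappa}N^2$. For the first this follows from the choice of $D$. The second is $\lesssim N^2Y/g$, which suffices because $2\eta<0.109$ and $g\ge x^{0.11}$. For small $\kappa$, the last three terms require respectively
$$23\eta<8\gamma-2,\qquad15\eta<7\gamma-2,\qquad18\eta<5\gamma-1.$$
The first inequality is our hypothesis. It implies the second when $\gamma\ge16/41=0.390\ldots$, and the third when $\gamma\le13/29=0.448\ldots$. This proves (5.3), and with it Proposition A. ∎

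## 6. Bilinear forms with a correlation sum

For $u,u'\in\mathbb F_p^\times$ define
$$C(u,u')=p^{-1/2}\sum_{\ell\ne0}\mathrm{Kl}_3(u\ell;p)\overline{\mathrm{Kl}_3(u'\ell;p)}\,e_p(\ell).$$

**Lemma 3.** We have $C(u,u')\ll1$. Let $c,j,u',u''\in\mathbb F_p^\times$ with $u'\ne u''$. Put $F(m)=C(c/m,u')\overline{C(c/m,u'')}$ and $F(0)=0$. Then, for every $t\in\mathbb F_p$,
$$\sum_{m\in\mathbb F_p}F(m)\overline{F(m+j)}e_p(tm)\ll\sqrt p.$$
The implied constants are absolute.

*Proof.* For $\ell\ne0$ we have
$$\mathrm{Kl}_3(u\ell;p)=p^{-1/2}\sum_{v\ne0}\mathrm{Kl}_2(u/v;p)\,e_p(\ell v),\tag{6.1}$$
and at $\ell=0$ the right side equals $1/p$. Orthogonality gives
$$C(u,u')=p^{-1/2}\sum_{v\ne0,-1}\mathrm{Kl}_2\Big(\frac uv;p\Big)\mathrm{Kl}_2\Big(\frac{u'}{v+1};p\Big)-p^{-5/2}.$$
Thus $C\ll1$, by (Q5). The formula also says that $C(\cdot,u')=\mathsf T^2\phi_{u'}-p^{-5/2}$, where
$$\phi_{u'}(v)=\mathrm{Kl}_2\Big(\frac{u'}{v+1};p\Big),\qquad(\mathsf Tf)(u)=p^{-1/2}\sum_{v\ne0}f(1/v)e_p(uv).$$

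We use the following results of Deligne and Laumon; see [K, §§7.3–7.5] and, for conductors, [FKM2, Proposition 8.2]. Call a middle-extension sheaf on $\mathbb A^1_{\mathbb F_p}$ *Fourier* if it is geometrically irreducible, pure of weight $0$, and not geometrically isomorphic to the sheaf of an additive character, trivial or not.

- The normalized Fourier transform of a Fourier sheaf is Fourier, with conductor bounded in terms of the original conductor.
- Up to sign, its trace function is the unitary Fourier transform of the original trace function.
- The transform determines the original sheaf up to geometric isomorphism.
- If the original sheaf is tame at $\infty$, then the transform is lisse on $\mathbb G_m$ and tame at $0$.

The sheaf attached to $\phi_{u'}$ is geometrically irreducible of rank $2$ and is lisse at $0$. Its pullback by $v\mapsto1/v$ is therefore Fourier and tame at $\infty$. The transform of this pullback is Fourier and tame at $0$. Pull back by $v\mapsto1/v$ again. The result is irreducible, geometrically nontrivial and tame at $\infty$, so it is Fourier.

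A second transform gives a geometrically irreducible sheaf $\mathcal C_{u'}$ of weight $0$ and bounded conductor, lisse on $\mathbb G_m$ and tame at $0$. Distinct multiplicative translates of the Kloosterman sheaf are geometrically non-isomorphic. Hence so are $\mathcal C_{u'}$ and $\mathcal C_{u''}$.

At each stage, passing to the middle extension changes only $O(1)$ bounded values. By unitarity, the trace function of $\mathcal C_{u'}$ differs from $C(\cdot,u')$ by a function of $\ell^2$-norm $O(1)$. Both functions are bounded. So replacing one by the other changes the sum in the lemma by $O(\sqrt p)$.

Let $\mathcal G$ be the pullback of $\mathcal C_{u'}\otimes\mathcal C_{u''}^\vee$ by $m\mapsto c/m$. It is lisse and geometrically semisimple on $\mathbb G_m$, and tame at $\infty$. By Schur's lemma it has no trivial constituent. A sheaf that is lisse on $\mathbb A^1$ and tame at $\infty$ is geometrically trivial. Therefore every constituent of $\mathcal G$ is ramified at $0$.

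The translate of $\mathcal G$ by $j$, twisted by any additive character, is lisse at $0$. So it has no constituent in common with $\mathcal G$, and the group $H^2_c$ attached to our sum on $\mathbb A^1\setminus\{0,-j\}$ vanishes. Deligne's theorem and the Euler–Poincaré formula give the bound $O(\sqrt p)$. ∎

**Lemma 4.** Let $k\le x$ be friable, and let $c_p,c_p'\in\mathbb F_p^\times$ for $p\mid k$. Put
$$C_k(m,m')=\prod_{p\mid k}C(c_p/m,c'_p/m')$$
if $(mm',k)=1$, and $C_k(m,m')=0$ otherwise. If $1\le Z^8\le M\le x$ and $|\alpha_m|,|\alpha'_{m'}|\le1$, then
$$\mathfrak B:=\sum_{m,m'\le M}\alpha_m\alpha'_{m'}C_k(m,m')\lesssim M^2\Big(\frac1Z\Big(1+\frac{kZ^{14}}{M^4}\Big)^{1/2}+k^{-1/8}\Big).$$

*Proof.* Let $k=k_1k_2k_3$. Split $m'$ into classes modulo $k_1$, and apply Cauchy–Schwarz over $m$ and the class:
$$|\mathfrak B|^2\lesssim Mk_1\sum_{m'\equiv m''\ (k_1)}|J|,\qquad J=\sum_{m\le M}C_{k_2k_3}(m,m')\overline{C_{k_2k_3}(m,m'')}.$$
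The terms $m'=m''$ contribute $\lesssim k_1M^3$. For the other terms, put $F(m)=C_{k_3}(m,m')\overline{C_{k_3}(m,m'')}$. Splitting $m$ modulo $k_2$ and applying Cauchy–Schwarz gives
$$|J|^2\lesssim k_2\sum_{|j|\le M/k_2}\Big|\sum_{m\in I_j}F(m)\overline{F(m+jk_2)}\Big|,$$
with intervals $I_j\subset[1,M]$. For $j=0$ the inner sum is $\lesssim M$. For $j\neq0$, completion and Lemma 3 bound it by
$$\lesssim(k_3^{1/2}+Mk_3^{-1/2})\,(j(m'-m''),k_3)^{1/2}.$$
The gcd factors are $\lesssim1$ on average over $j\ne0$ and $m'\ne m''$. Hence
$$\frac{|\mathfrak B|}{M^2}\lesssim\Big(\frac{k_1}M\Big)^{1/2}+\Big(\frac{k_2}M\Big)^{1/4}+\Big(\frac{k_3}{M^2}\Big)^{1/8}+k_3^{-1/8}.$$
Take $k_3$ to be the largest divisor of $k$ not exceeding $M^2/Z^8$. Take $k_2$ to be the largest divisor of $k/k_3$ not exceeding $M/Z^4$. Then $k_1\lesssim1+kZ^{12}/M^3$. Also either $k_3=k$ or $k_3>x^{-\delta}M^2/Z^8\ge x^{-\delta}Z^8$. The lemma follows. ∎

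## 7. Proof of Proposition B

Write $M=x^\mu$ and $N=N_1N_2N_3$. By (Q1), it suffices to treat $Q\le q<2Q$ with $x^{1/2-\delta}\ll Q\le x^\theta$.

### 7.1. Poisson summation

For $(m,q)=1$, the sum of $\prod_i\psi_i(n_i)$ over $mn_1n_2n_3\equiv a\ (q)$ equals
$$\sum_{\mathbf h\in\mathbb Z^3}\Big(\prod_{i=1}^3\int\psi_i(qt_i)e(-h_it_i)\,dt_i\Big)\sum_{\substack{\mathbf n\bmod q\\ n_1n_2n_3\equiv a\bar m}}e_q(\mathbf h\cdot\mathbf n).$$
Suppose that $p\mid q$ divides exactly $j\ge1$ of the $h_i$. Then the factor at $p$ of the complete sum is independent of $a\bar m$ and has absolute value $(p-1)^{j-1}$.

In particular, the terms with $h_1h_2h_3=0$ do not depend on $a$. Let $\mathcal E(q,a)$ be the contribution of the other terms, summed against $\alpha(m)$. The discrepancy is $\mathcal E(q,a)$ minus its average over the reduced classes. That average may be taken over the reduced classes modulo $\prod_{p\le x^\delta}p$, for all $q$ at once. So it suffices to prove, uniformly in $a$, that
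$$\sum_q|\mathcal E(q,a)|\lesssim x^{1-\kappa/4}.\tag{7.1}$$

We may truncate to $|h_i|\le x^\delta Q/N_i$. The vector $\mathbf t$ ranges over a box of volume $O(N/Q^3)$. Put
$$b=(h_1h_2h_3,q),\qquad b^*=\prod_i(h_i,b),\qquad q=bq',\qquad h_1h_2h_3=b^*\ell.$$
Then $b\mid b^*\mid b^3$. The complete sum equals
$$q\,\omega(\mathbf h,b)\,\mathrm{Kl}_3(a\bar b^3b^*\bar m\ell;q'),\qquad|\omega(\mathbf h,b)|\le b^*/b^2.$$
Our convention on $\mathrm{Kl}_3$ enforces the condition $(m\ell,q')=1$.

Now fix $\mathbf t$, $b$ and $b^*$, and put $L=x^{3\delta}Q^3/(Nb^*)$. Since $\sum_{b,b^*}1/b\lesssim1$, we obtain
$$\sum_q|\mathcal E(q,a)|\lesssim1+\max\frac{Q}{bL}\,\mathcal T,\qquad\mathcal T=\sum_{q'\asymp Q/b}\Big|\sum_{m\ll M}\sum_{0<|\ell|\le L}\alpha_m\beta_\ell\,\mathrm{Kl}_3(a'\bar m\ell;q')\Big|.\tag{7.2}$$
Here $|\alpha_m|,|\beta_\ell|\le1$. These coefficients and the integer $a'$ are independent of $q'$, and $(a',q')=1$.

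The trivial bound $\mathcal T\lesssim QML/b$ gives (7.1) when $b^2\ge x^{\eta+\mu+\kappa}$. Assume from now on that $b$ is smaller.

### 7.2. Cauchy–Schwarz and completion

Put $S=x^{2\eta+\mu+\kappa}$ and $R=Q/(bS)$. Then $R\ge x^{0.19}\ge M$. Factor $q'=rs$ with $Sx^{-\delta}<s\le S$, so that $R\le r\lesssim R$. Cauchy–Schwarz in $r$ and $\ell$ gives
$$\mathcal T^2\lesssim RL\sum_{r,s,s'}|\mathcal U|,$$
where
$$\mathcal U=\sum_{m,m'}\alpha_m\overline{\alpha_{m'}}\sum_\ell w\Big(\frac\ell L\Big)\mathrm{Kl}_3(a'\bar m\ell;rs)\overline{\mathrm{Kl}_3(a'\overline{m'}\ell;rs')}.$$
Let $s_0=(s,s')$, $k=rs_0$ and $n=r[s,s']$. By Poisson summation, the sum over $\ell$ equals
$$\frac L{\sqrt n}\sum_{|\xi|\le n/L}\hat w\Big(\frac{\xi L}n\Big)\prod_{p\mid n}G_p,$$
where $G_p$ is $p^{-1/2}$ times the complete sum at $p$. By (6.1) and orthogonality, the factors are as follows.

1. If $p\nmid k$, then $G_p\ll1$, and $G_p$ depends on only one of $m,m'$. If also $p\mid\xi$, then $G_p\ll p^{-3/2}$.
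2. If $p\mid(k,\xi)$, then for some unit $\lambda_p$,
$$G_p=\mathbf 1_{p\nmid mm'}\,p^{-1/2}\big(p\,\mathbf 1_{m\equiv\lambda_pm'\,(p)}-1-p^{-1}-p^{-2}\big).$$
3. If $p\mid k$ and $p\nmid\xi$, then $G_p=\mathbf 1_{p\nmid mm'}\,C(c_p/m,c_p'/m')$ for some units $c_p,c_p'$.

The units $\lambda_p,c_p,c'_p$ do not depend on $m$ or $m'$.

**The term $\xi=0$.** Choose $\lambda\equiv\lambda_p\ (p)$ for all $p\mid k$. Since $k\ge M$, this term contributes to $\mathcal U$
$$\lesssim\frac Ln\sum_{m,m'}(m-\lambda m',k)\lesssim\frac{LkM}n=LM\frac{s_0^2}{ss'}.$$
Its sum over $s$ and $s'$ is $\lesssim LMS$.

**The terms $\xi\ne0$.** Put
$$z_0=\tfrac14(7\eta+6\mu-1),\qquad Z=\max(1,x^{z_0+\kappa}).$$
If $Z>1$ and $\kappa$ is small, then
$$Z^8\le M,\qquad RZ^{14}\le M^4.\tag{7.3}$$
The first inequality follows from $14\eta+11\mu_0<2$. The second follows from $R\le x^{\theta-2\eta-\mu}$ and the hypothesis $23\eta+16\mu_0<3$.

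Let $k_0=(\xi,k)$. Absorb the factors of type 1 into the coefficients. Expand the congruences in the factors of type 2 in additive characters and absorb these too, at a total cost $\lesssim k_0^{1/2}$. What remains is a bilinear form with kernel $C_{k/k_0}$. By Lemma 4 and (7.3), it is
$$\lesssim M^2Z^{-1}s_0^{1/2}k_0^{1/8}.$$
When $Z=1$ this bound is trivial. We have $\sum_{0<|\xi|\le n/L}(\xi,k)\lesssim n/L$ and $n\lesssim RS^2/s_0$. So the nonzero frequencies contribute $\lesssim R^{1/2}SM^2/Z$ to $\mathcal U$.

### 7.3. Conclusion

We have shown that
$$\mathcal T^2\lesssim R^2L^2MS+R^{5/2}LS^3M^2/Z.$$
Use $RS=Q/b$ and $L\ge Q^3/(Nb^3)$, and then $Q\le x^\theta$ and $MN\asymp x$. This gives
$$\Big(\frac Q{bL}\mathcal T\Big)^2\lesssim\frac{Q^4M}{b^4S}+\frac{Q^{3/2}M^2NS^{1/2}}{b^{3/2}Z}\ll x^{2-\kappa}+\frac{x^{2+z_0+\kappa/2}}Z\ll x^{2-\kappa/2}.$$
By (7.2), this proves (7.1) and hence Proposition B. The proofs of Theorems 1 and 2 are complete. ∎

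## References

Statement numbers refer to the arXiv versions where these are listed.

[A] GPT-6 Astra, prompted by R. Sharifi, *A fixed-profile proof for prime gaps of at most 182*, manuscript, 4 September 2026.

[BI] R. C. Baker and A. J. Irving, *Bounded intervals containing many primes*, Math. Z. 286 (2017); arXiv:1505.01815.

[FKM1] É. Fouvry, E. Kowalski and Ph. Michel, *A study in sums of products*, Phil. Trans. R. Soc. A 373 (2015); arXiv:1405.2293.

[FKM2] É. Fouvry, E. Kowalski and Ph. Michel, *Algebraic twists of modular forms and Hecke orbits*, Geom. Funct. Anal. 25 (2015).

[GPY] D. A. Goldston, J. Pintz and C. Y. Yıldırım, *Primes in tuples I*, Ann. of Math. 170 (2009).

[K] N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, Princeton, 1990.

[L] P. Lewulis, *Clusters of primes revisited*, arXiv:2610.41113.

[M] J. Maynard, *Small gaps between primes*, Ann. of Math. 181 (2015).

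[O] OpenAI, *Improved short gaps between primes*, preprint, 2026.

[P1] D. H. J. Polymath, *New equidistribution estimates of Zhang type*, Algebra Number Theory 8 (2014); arXiv:1402.0811.

[P2] D. H. J. Polymath, *Variants of the Selberg sieve, and bounded intervals containing many primes*, Res. Math. Sci. 1 (2014); arXiv:1407.4897.

[Sh] P. Shiu, *A Brun–Titchmarsh theorem for multiplicative functions*, J. reine angew. Math. 313 (1980).

[S1] J. Stadlmann, *On primes in arithmetic progressions and bounded gaps between many primes*, Adv. Math. (2025); arXiv:2309.00425.

[S2] J. Stadlmann, *Bounded gaps between primes*, arXiv:2608.31126.

[Z] Y. Zhang, *Bounded gaps between primes*, Ann. of Math. 179 (2014).
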